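\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fS}{\mathfrak{S}}

\title{Noncollinear configurations in the plane without point counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_n$ be the space of $n$ ordered points in $\CC\PP^2$, no three collinear, up to projective equivalence.
We give a short proof, entirely over $\CC$, of the Das--O'Connor description of $H^*(X_5;\QQ)$ and $H^*(X_6;\QQ)$ as representations of the symmetric groups and as mixed Hodge structures, and we correct one multiplicity in its statement.
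Three formulas and a positivity argument take the place of eighteen twisted point counts.
\end{abstract}

\maketitle

\section{Introduction}

For $n\ge4$, let $F_n$ be the space of ordered $n$-tuples of points in the complex projective plane $\PP^2$ with no three on a line.
It carries commuting actions of $\fS_n$ and $\PGL_3(\CC)$, with quotients $B_n=F_n/\fS_n$ and $X_n=F_n/\PGL_3(\CC)$.

Das--O'Connor (\cite{DO21}) determined the cohomology of these spaces for $n=5,6$.
They reduce modulo primes, apply the Grothendieck--Lefschetz trace formula with twisted coefficients, and enumerate Frobenius-stable configurations separately for each of the eighteen conjugacy classes of $\fS_5$ and $\fS_6$.
Bergvall--Gounelas (\cite{BG19}) obtained the case $n=5$ independently, also by counting points.
In this paper we prove the theorem of Das--O'Connor directly over $\CC$.

We keep their notation.
Thus $S_\lambda$ is the irreducible representation attached to a partition $\lambda$, while $U$ is trivial and $V=S_{n-1,1}$.
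A prime denotes the twist by the sign character.
We say that a mixed Hodge structure has \emph{weight $w$} if it is pure of type $(w,w)$.

\begin{theorem}\label{main}
For $n=5,6$, the group $H^i(X_n;\QQ)$ has weight $i$ and vanishes for $i>2n-8$.
As representations of $\fS_5$,
\[H^0(X_5;\QQ)\cong U,\qquad H^1(X_5;\QQ)\cong S_{3,2},\qquad H^2(X_5;\QQ)\cong\wedge^2V.\]
As representations of $\fS_6$, we have $H^i(X_6;\QQ)\cong R^i$, where
\begin{align*}
R^0&=U,\\
R^1&=S_{3,3}\oplus S_{4,2},\\
R^2&=V\oplus(\wedge^2V)^{\oplus2}\oplus\wedge^3V\oplus S_{3,3}\oplus S_{3,2,1}^{\oplus2},\\
R^3&=V\oplus(\wedge^2V)^{\oplus3}\oplus(\wedge^3V)^{\oplus3}\oplus S_{3,3}\oplus S_{2,2,2}\oplus S_{4,2}^{\oplus2}\oplus S_{2,2,1,1}^{\oplus2}\oplus S_{3,2,1}^{\oplus3},\\
R^4&=U\oplus U'\oplus V\oplus V'\oplus\wedge^2V\oplus(\wedge^3V)^{\oplus2}\oplus S_{3,3}^{\oplus2}\oplus S_{2,2,2}^{\oplus3}\oplus S_{4,2}^{\oplus2}\oplus S_{2,2,1,1}\oplus S_{3,2,1}^{\oplus2}.
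\end{align*}
\end{theorem}

\begin{remark}
This is Theorem~1.1 of the arXiv version of \cite{DO21}, with one necessary correction.
There the last summand of $R^4$ is printed as $S_{3,2,1}^{\oplus3}$.
That would give $\dim H^4(X_6)=142$, whereas the same paper finds the Betti number $126$.
The point counts derived there give the multiplicity $2$ proved here.
\end{remark}

The cohomology of $F_n$ and $B_n$ follows formally.

\begin{corollary}\label{cor}
For $n=5,6$ there is an $\fS_n$-equivariant isomorphism of mixed Hodge structures
\[H^*(F_n;\QQ)\cong H^*(\PGL_3(\CC);\QQ)\otimes H^*(X_n;\QQ),\]
with trivial action on the first factor.
Hence $H^*(B_5;\QQ)\cong H^*(\PGL_3(\CC);\QQ)$, and $H^*(B_6;\QQ)$ is a free $H^*(\PGL_3(\CC);\QQ)$-module on $1$ and a class of degree $4$ and weight $4$.
\end{corollary}

The proof rests on the fact that a stratum moved by $\sigma$ contributes nothing to a trace of $\sigma$.
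So we let the ambient space depend on $\sigma$, and choose it so that most of the boundary is moved.
A $\PP^2$-bundle over $X_{n-1}$ handles all permutations with a fixed letter at once.
The product $X_5\times X_5$ handles two of the four remaining classes in $\fS_6$ and also gives the weights, and a torus handles a third.
The trace of the $6$-cycle is then forced, because multiplicities are nonnegative and the $6$-cycle has at most four fixed points.
We use only formal properties of mixed Hodge structures, the Lefschetz--Hopf theorem, and characters of symmetric groups.
No finite fields, \'etale cohomology or comparison theorems appear, and we do not need to know that $X_6\to X_5$ is a fiber bundle.

The general tools are not new.
Equivariant Hodge and weight polynomials were used by Getzler (\cite{Get95}) and Dimca--Lehrer (\cite{DL97}), and the purity argument in Section~\ref{config} follows the latter.
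Lemma~\ref{strata} is an elementary relative of Macmeikan's formula for arrangement complements (\cite{Mac04}).
Adding a point in the complement of the joining lines is the device of \cite{DO21,BG19}, and Proposition~\ref{formulas}(a) is a closed form for it.
Schock (\cite{Sch20}) used $\overline M_{0,5}\times\overline M_{0,5}$, a compactification of $X_5\times X_5$, to study the stable pair compactification of $X_6$.
The idea of pinning down a representation from its restriction to a subgroup and bounds on multiplicities appears in \cite{BG19}, for $W(E_6)$.
For the nonequivariant point counts and Betti numbers see Glynn (\cite{Gly88}) and Janasz (\cite{Jan26}), and for seven points see Bergvall (\cite{Ber20}).

\section{Configurations of five and six points}\label{config}

Varieties are complex and quasi-projective, and cohomology has rational coefficients unless stated otherwise.
We use the following facts of Deligne's theory (see \cite{Del74,PS08}).
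The groups $H^k(Y)$ and $H^k_c(Y)$ carry functorial mixed Hodge structures, compatible with cup products, the K\"unneth isomorphism, and the exact sequence
\begin{equation}\label{les}
\cdots\to H^{k-1}_c(Z)\to H^k_c(Y\setminus Z)\to H^k_c(Y)\to H^k_c(Z)\to\cdots
\end{equation}
of a closed subvariety $Z\subset Y$.
If $Y$ is smooth and connected of dimension $d$, Poincar\'e duality is an isomorphism $H^i(Y)\cong H^{2d-i}_c(Y)^\vee(-d)$ of mixed Hodge structures.
Taking graded pieces for the Hodge filtration is exact.

A unique projective transformation moves the first four points of a configuration to
\[p_1=[1:0:0],\qquad p_2=[0:1:0],\qquad p_3=[0:0:1],\qquad p_4=[1:1:1].\]
So $F_n\cong\PGL_3(\CC)\times X_n$, and $X_4$ is a point.
Writing the fifth point as $[s:t:1]$, we have
\[X_5=\{(s,t)\in\CC^2 : s,t\notin\{0,1\},\ s\ne t\}.\]
For $1\le i\le4$, let $D_i\subset X_5\times X_5$ consist of the pairs $(x,y)$ such that $p_i,x,y$ lie on a line, and let $\Delta$ be the diagonal.
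Then
\begin{equation}\label{square}
X_6=(X_5\times X_5)\setminus\bigcup_{i=1}^4D_i,\qquad\text{and}\qquad D_i\cap D_j=\Delta\quad\text{for }i\ne j.
\end{equation}
Indeed, if $(x,y)\in D_i\cap D_j$ and $x\neq y$, then $x$ lies on the line $p_ip_j$, which is impossible.
Both $X_5$ and $X_6$ are smooth, connected and affine, of dimensions $2$ and $4$.
In particular their cohomology vanishes above these degrees.

\begin{proposition}\label{pure}
For $n=5,6$, the group $H^i(X_n)$ has weight $i$.
\end{proposition}

\begin{proof}
Call $Y$ \emph{$d$-pure} if $H^k_c(Y)$ has weight $k-d$ for every $k$.
By duality it suffices to show that $X_n$ is $(2n-8)$-pure.
By \eqref{les}, removing a closed $(d-1)$-pure subvariety from a $d$-pure variety leaves a $d$-pure variety.
Since $\CC^d$ is $d$-pure, induction on the number of hyperplanes shows that any complement of affine hyperplanes in $\CC^d$ is $d$-pure.
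This covers $X_5$.

In coordinates $(s,t,s',t')$, the divisor $D_1$ is $\{t=t'\}$.
So $X_5^2\setminus D_1$ is a hyperplane complement in $\CC^4$, and $D_1\setminus\Delta$ is one in $\CC^3$.
By $\fS_4$-symmetry every $D_i\setminus\Delta$ is $3$-pure.
By \eqref{square}, we obtain $X_6$ from $X_5^2\setminus D_1$ by removing the three disjoint closed subvarieties $D_i\setminus\Delta$, for $i=2,3,4$.
\end{proof}

\section{Trace polynomials}

\subsection{Strata and products}

For an automorphism $\sigma$ of finite order of a variety $Y$, put
\[E_\sigma(Y)=E_\sigma(Y;q)=\sum_{k,w}(-1)^k\Tr\bigl(\sigma^*\mid\gr_F^wH^k_c(Y;\CC)\bigr)\,q^w,\]
where $q$ is an indeterminate.
By \eqref{les}, $E_\sigma(Y)=E_\sigma(Z)+E_\sigma(Y\setminus Z)$ for every closed $\sigma$-stable $Z\subset Y$.
If $Y$ is smooth and connected of dimension $d$ and each $H^i(Y)$ has weight $i$, then duality gives
\begin{equation}\label{read}
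E_\sigma(Y)=\sum_i(-1)^i\Tr\bigl(\sigma\mid H^i(Y)\bigr)\,q^{d-i},
\end{equation}
since $\sigma$ and $\sigma^{-1}$ have the same trace on a rational representation.
By Proposition~\ref{pure}, the characters we want are therefore the coefficients of $E_\sigma(X_n)$, up to sign.

\begin{lemma}\label{strata}
Let $(Z_i)_{i\in I}$ be a finite family of closed subvarieties of $Y$, and suppose that $\sigma$ also permutes $I$, with $\sigma Z_i=Z_{\sigma i}$.
For $J\subset I$, let $Y_J$ be the set of points that lie in $Z_i$ exactly when $i\in J$.
Let $W$ be the union, over the $\sigma$-orbits $O\subset I$, of the intersections $\bigcap_{i\in O}Z_i$.
Then
\[E_\sigma(Y)=\sum_{\sigma J=J}E_\sigma(Y_J)\qquad\text{and}\qquad E_\sigma\Bigl(Y\setminus\bigcup_iZ_i\Bigr)=E_\sigma(Y)-E_\sigma(W).\]
\end{lemma}

\begin{proof}
Filter $Y$ by the closed sets of points lying on at least $m$ of the $Z_i$.
Each successive difference is the topological disjoint union of the $Y_J$ with $|J|=m$.
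So its cohomology is a direct sum whose summands are permuted by $\sigma$, and only those with $\sigma J=J$ contribute to the trace.
This proves the first formula.
For the second, apply the first to $Y\setminus W$.
A nonempty stable $J$ contains an orbit, so its stratum there is empty.
\end{proof}

\begin{lemma}\label{products}
Let $\tau$ be an automorphism of finite order of $Y$.
\begin{enumerate}
\item[(a)] If $\sigma$ is an automorphism of finite order of $Y\times\PP^r$ covering $\tau$, then
\[E_\sigma(Y\times\PP^r)=(1+q+\dots+q^r)\,E_\tau(Y).\]
\item[(b)] If $\sigma(y_1,\dots,y_r)=(\tau y_r,\tau y_1,\dots,\tau y_{r-1})$, then $E_\sigma(Y^r;q)=E_{\tau^r}(Y;q^r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first Chern class $h$ of the relative tangent bundle is $\sigma$-invariant, and is $r+1$ times the hyperplane class.
So the K\"unneth decomposition $H^*_c(Y\times\PP^r)=\bigoplus_{j=0}^r H^*_c(Y)\,h^j$ is equivariant.

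(b) Choose bases of $\tau^*$-eigenvectors in the spaces $\gr^w_FH^k_c(Y;\CC)$.
Then $\sigma^*$ permutes their $r$-fold tensor products up to scalars, and only the tensors $v^{\otimes r}$ contribute to the trace.
If $v\in\gr^w_FH^k_c$ has eigenvalue $\lambda$, the contribution is $(-1)^{kr}(-1)^{k(r-1)}\lambda^rq^{wr}=(-1)^k\lambda^rq^{wr}$, where the second sign is the Koszul sign.
\end{proof}

\subsection{Three formulas and the proof of Theorem~\ref{main}}

The next two statements are proved in Section~\ref{computing}.

\begin{proposition}\label{formulas}\leavevmode
\begin{enumerate}
\item[(a)] Let $n=4$ or $5$, and let $\sigma\in\fS_n\subset\fS_{n+1}$ fix $c$ elements and preserve $a$ two-element subsets of $\{1,\dots,n\}$.
Then
\[E_\sigma(X_{n+1})=\bigl(q^2+(1-a)(q+1)+b\bigr)\,E_\sigma(X_n),\qquad
b=\begin{cases}c^2-c-1&\text{if }n=4,\\2c(c-2)&\text{if }n=5.\end{cases}\]
\item[(b)] If $\sigma=\tau\cdot(56)$, where $\tau\in\fS_4$ fixes none of $1,2,3,4$, then
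\[E_\sigma(X_6;q)=E_{\tau^2}(X_5;q^2)-E_\tau(X_5;q).\]
\item[(c)] If $\sigma=(123)(456)$, then $E_\sigma(X_6)=q^4-2q^3-3q+9$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{sixcycle}
A $6$-cycle $\sigma$ satisfies $0\le\sum_i(-1)^i\Tr(\sigma\mid H^i(X_6))\le4$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
The weights and the vanishing were established in Section~\ref{config}, and $H^0=U$ by connectedness.

\emph{Five points.}
Since $X_4$ is a point, Proposition~\ref{formulas}(a) gives the following values on $\fS_4$.
\[
\begin{array}{c|ccccc}
\text{cycle type}&1^4&2\,1^2&2^2&3\,1&4\\\hline
(c,a)&(4,6)&(2,2)&(0,2)&(1,0)&(0,0)\\
E_\sigma(X_5)&q^2-5q+6&q^2-q&q^2-q-2&q^2+q&q^2+q
\end{array}
\]
By \eqref{read}, the restrictions of $H^1$ and $H^2$ to $\fS_4$ have characters $(5,1,1,-1,-1)$ and $(6,0,-2,0,0)$.
They are therefore $S_{3,1}\oplus S_{2,2}$ and $S_{3,1}\oplus S_{2,1,1}$.
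By the branching rule, the only irreducibles of $\fS_5$ whose restrictions have no one-dimensional summand are $S_{3,2}$, $S_{3,1,1}$ and $S_{2,2,1}$.
These restrict to $S_{3,1}\oplus S_{2,2}$, to $S_{3,1}\oplus S_{2,1,1}$ and to $S_{2,2}\oplus S_{2,1,1}$, respectively.
Hence $H^1\cong S_{3,2}$ and $H^2\cong S_{3,1,1}=\wedge^2V$.
Evaluating these two characters, we also get $E_\sigma(X_5)=q^2-q$ for $\sigma=(123)(45)$ and $E_\sigma(X_5)=q^2+1$ for $\sigma=(12345)$.

\begin{table}[t]
\small\setlength{\tabcolsep}{4pt}
\begin{tabular}{lcl|rrrr|rrrrrr}\toprule
Type&$(c,a)$&$E_\sigma(X_6)$&$H^1$&$H^2$&$H^3$&$H^4$&$U'$&$V$&$\wedge^2V$&$S_{4,2}$&$S_{3,3}$&$S_{3,2,1}$\\\midrule
$1^6$&$(5,10)$&$(q^2-5q+6)(q^2-9q+21)$&$14$&$72$&$159$&$126$&$1$&$5$&$10$&$9$&$5$&$16$\\
$2\,1^4$&$(3,4)$&$(q^2-q)(q^2-3q+3)$&$4$&$6$&$3$&$0$&$-1$&$3$&$2$&$3$&$1$&$0$\\
$2^2\,1^2$&$(1,2)$&$(q^2-q-2)(q^2-q-3)$&$2$&$-4$&$-5$&$6$&$1$&$1$&$-2$&$1$&$1$&$0$\\
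$3\,1^3$&$(2,1)$&$(q^2+q)\,q^2$&$-1$&$0$&$0$&$0$&$1$&$2$&$1$&$0$&$-1$&$-2$\\
$3\,2\,1$&$(0,1)$&$(q^2-q)\,q^2$&$1$&$0$&$0$&$0$&$-1$&$0$&$-1$&$0$&$1$&$0$\\
$4\,1^2$&$(1,0)$&$(q^2+q)(q^2+q-1)$&$-2$&$0$&$1$&$0$&$-1$&$1$&$0$&$-1$&$-1$&$0$\\
$5\,1$&$(0,0)$&$(q^2+1)(q^2+q+1)$&$-1$&$2$&$-1$&$1$&$1$&$0$&$0$&$-1$&$0$&$1$\\\midrule
$2^3$&&$(q^4-5q^2+6)-(q^2-q-2)$&$0$&$-6$&$-1$&$8$&$-1$&$-1$&$-2$&$3$&$-3$&$0$\\
$4\,2$&&$(q^4-q^2-2)-(q^2+q)$&$0$&$-2$&$1$&$-2$&$1$&$-1$&$0$&$1$&$-1$&$0$\\\midrule
$3^2$&&$q^4-2q^3-3q+9$&$2$&$0$&$3$&$9$&$1$&$-1$&$1$&$0$&$2$&$-2$\\\midrule
$6$&&&&&&&$-1$&$-1$&$1$&$0$&$0$&$0$\\\bottomrule
\end{tabular}
\medskip
\caption{The polynomials given by parts (a), (b) and (c) of Proposition~\ref{formulas}, the resulting traces on $H^i(X_6)$, and irreducible characters of $\fS_6$ (see \cite{JK81}).}
\label{table}
\end{table}

\emph{Six points.}
Proposition~\ref{formulas} and \eqref{read} now give the traces on $H^i(X_6)$ of every class except the $6$-cycles.
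They are listed in Table~\ref{table}.
The right side of the table supplies all irreducible characters of $\fS_6$, since $\wedge^3V=(\wedge^2V)'$, $S_{2,2,2}=S_{3,3}'$ and $S_{2,2,1,1}=S_{4,2}'$.
Adding columns shows that $H^i(X_6)$ and $R^i$ have the same trace on each of these ten classes.

The virtual representation $\sum_j(-1)^j\wedge^jV$ has character $\det(1-\sigma\mid V)$, which is $6$ on the $6$-cycles and $0$ elsewhere.
Consequently
\[H^i(X_6)-R^i=m_i\,(U-V+\wedge^2V-\wedge^3V+V'-U')\]
for some $m_i$, and $m_i$ is an integer because it is a difference of multiplicities of $U$.
For $i=1,2,3$, neither $U$ nor $U'$ occurs in $R^i$.
Their multiplicities in $H^i(X_6)$ are thus $m_i$ and $-m_i$, so $m_i=0$.
Finally, a $6$-cycle has traces $1,0,0,-1,-1$ on $R^0,\dots,R^4$.
The alternating sum in Lemma~\ref{sixcycle} is therefore $1+6m_4$, which forces $m_4=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
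Write $G=\PGL_3(\CC)$.
The map $\rho\colon H^*(F_n)\to H^*(G)$ induced by $g\mapsto gx$ does not depend on $x$, as $F_n$ is connected.
So $\rho$ is $\fS_n$-invariant.
Pullback along $F_n\cong G\times X_n\to G$ is a right inverse of $\rho$.
Its average over $\fS_n$ is again a right inverse, is a morphism of mixed Hodge structures, and has invariant image.
The Leray--Hirsch theorem for $F_n\to X_n$ now gives the stated isomorphism.
Take invariants to obtain $H^*(B_n)$.
\end{proof}

\section{Computing the traces}\label{computing}

\subsection{Cycle types with a fixed letter}

We prove Proposition~\ref{formulas}(a).
The variety $X_{n+1}$ is an $\fS_n$-stable open subset of
\[P=(F_n\times\PP^2)/\PGL_3(\CC)\cong X_n\times\PP^2.\]
Its complement is the union of the \emph{lines} $L_{ij}\cong X_n\times\PP^1$, where the last point lies on $p_ip_j$.
Two distinct lines meet in a section of $P\to X_n$, which we call a \emph{vertex}.
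The vertex $p_i$ lies on exactly the lines $L_{ij}$ with $j\ne i$.
For disjoint pairs $\{i,j\}$ and $\{k,l\}$, the vertex $L_{ij}\cap L_{kl}$ misses every $p_m$.
It also misses every other line: since $n\le5$, such a line shares an index with $L_{ij}$ or $L_{kl}$, and meets that line only in some $p_m$.

So the strata in Lemma~\ref{strata} are $X_{n+1}$, the lines with their vertices removed, and the vertices.
Apply that lemma to $P$ and to each of the $a$ stable lines.
If $a_v$ is the number of stable lines through a stable vertex $v$, we get
\[E_\sigma(X_{n+1})=E_\sigma(P)-\sum_{\sigma L=L}E_\sigma(L)+\sum_{\sigma v=v}(a_v-1)E_\sigma(v).\]
By Lemma~\ref{products}(a), this is the asserted formula with $b=\sum_{\sigma v=v}(a_v-1)$.

Each of the $c$ stable vertices $p_i$ has $a_v=c-1$, so together they contribute $c(c-2)$.
A stable vertex $L_{ij}\cap L_{kl}$ contributes $1$ if $\sigma$ preserves the two pairs, and $-1$ if it exchanges them.
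Consider a stable four-element set on which $\sigma$ has cycle type $1^4$, $2\,1^2$, $2^2$, $3\,1$ or $4$.
Its three splittings into pairs contribute a total of $3$, $1$, $-1$, $0$ or $-1$, respectively.
In each case this is $f-1$, where $f$ is the number of fixed letters in the set.
For $n=4$ there is one such set, with $f=c$.
For $n=5$ there are $c$ of them, each with $f=c-1$.
This gives the stated values of $b$.
\qed

\subsection{Cycle types $(12)(34)(56)$ and $(1234)(56)$}

We prove Proposition~\ref{formulas}(b).
On $X_5\times X_5$, the permutation $\sigma$ acts by $(x,y)\mapsto(\tau y,\tau x)$, and it permutes the $D_i$ with no orbit of size one.
By \eqref{square}, the set $W$ of Lemma~\ref{strata} is just $\Delta$.
Hence $E_\sigma(X_6)=E_\sigma(X_5^2)-E_\tau(X_5)$, and Lemma~\ref{products}(b) evaluates the first term.
\qed

\subsection{Cycle type $(123)(456)$}

We prove Proposition~\ref{formulas}(c).
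Take $p_1,p_2,p_3$ to be the coordinate points, and write $p_4,p_5,p_6$ as the columns of a matrix $(x_{ij})$.
This embeds $X_6$ in the four-dimensional torus $T$ of $3\times3$ matrices with nonzero entries, modulo rescaling of rows and columns.
Here $\sigma$ acts by cycling the rows and the columns simultaneously.
Let $T^\circ\subset T$ be the open set where all nine $2\times2$ minors are nonzero.
Then $X_6=T^\circ\setminus M$, where $M\subset T^\circ$ is defined by $\det=0$.

\emph{The torus.}
The characters of $T$ are the integer matrices with zero row and column sums.
So $H^1(T)$ is the tensor square of the standard representation of $\fS_3$, and the eigenvalues of $\sigma$ on it are $1,1,e^{2\pi i/3},e^{-2\pi i/3}$.
Since $H^*(T)=\wedge^*H^1(T)$ and $H^1(T)$ has weight $1$, formula \eqref{read} gives $E_\sigma(T)=(q-1)(q^3-1)$.

\emph{The minors.}
The nine minors form three $\sigma$-orbits, one of which consists of the principal minors.
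After rescaling so that $x_{11}=x_{22}=x_{33}=x_{12}=x_{23}=1$, the principal minors all vanish exactly on the matrices
\[\begin{pmatrix}1&1&t^{-1}\\1&1&1\\t&1&1\end{pmatrix},\qquad t\in\CC^*.\]
This curve is fixed pointwise by $\sigma$, because $t=x_{12}x_{23}x_{31}/(x_{11}x_{22}x_{33})$.
On it, each of the other six minors equals $1-t$ or $1-t^{-1}$.
Cycling only the columns commutes with $\sigma$ and permutes the three orbits transitively.
Thus the set $W$ of Lemma~\ref{strata} consists of three pointwise fixed copies of $\CC^*$, any two of which meet only at the all-ones matrix.
So $E_\sigma(T^\circ)=(q-1)(q^3-1)-(3q-5)$.

\emph{The determinant.}
The rows of a matrix in $M$ satisfy a unique linear relation up to scale, with all three coefficients nonzero.
Rescale the rows so that they sum to zero.
The columns then become three points of
\[C=\{[x:y:z] : x+y+z=0,\ xyz\ne0\},\]
and the minors are nonzero exactly when these points are distinct.
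So $M$ is the complement of the three partial diagonals in $C^3$.
The action of $\sigma$ is as in Lemma~\ref{products}(b), with $\tau$ cycling the coordinates $x,y,z$.
The curve $C$ is a projective line with three punctures, which $\tau$ cycles.
Hence $E_{\mathrm{id}}(C)=q-2$ and $E_\tau(C)=q+1$.
The partial diagonals form one orbit and intersect in $C$, so Lemmas~\ref{strata} and~\ref{products}(b) give $E_\sigma(M)=(q^3-2)-(q+1)$.

Altogether,
\[E_\sigma(X_6)=(q-1)(q^3-1)-(3q-5)-(q^3-q-3)=q^4-2q^3-3q+9.\]
This proves part (c).
\qed

\subsection{Cycle type $(123456)$}

We prove Lemma~\ref{sixcycle}.
A fixed point of $\sigma$ in $X_6$ is represented by a configuration $(p,gp,\dots,g^5p)$ with $g\in\PGL_3(\CC)$ and $g^6p=p$.
Then $g^6$ fixes all six points, so it is trivial, and we may lift $g$ to a matrix with $g^6=1$.
Diagonalize this matrix.
Since $p,gp,g^2p$ are not collinear, the eigenvalues are distinct and all coordinates of $p$ are nonzero.
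After rescaling the eigenbasis, $p=[1:1:1]$.
The fixed point is thus determined by a set of three sixth roots of unity, up to rotation.
There are four such sets up to rotation, so $\sigma$ has at most four fixed points.

Embed $X_6$ equivariantly as a closed subvariety of a unitary representation of $\langle\sigma\rangle$.
Its intersection with a sufficiently large ball is a compact $\sigma$-stable manifold with boundary, is a deformation retract of $X_6$, and contains the fixed points in its interior.
An isolated fixed point of a holomorphic map of finite order has index $+1$.
By the Lefschetz--Hopf theorem, $\sum_i(-1)^i\Tr(\sigma\mid H^i(X_6))$ is therefore the number of fixed points.
\qed

\end{document}
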